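\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{nr}{}[section]
\newenvironment{no}{\begin{nr}\rm}{\end{nr}}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\M}{\mathbf M}
\newcommand{\p}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lN}{\log\mathrm N\mathfrak p}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hch}{\widehat{\operatorname{ch}}}
\newcommand{\hchi}{\widehat\chi}
\newcommand{\hdeg}{\widehat{\deg}\,}
\newcommand{\const}{\mathrm{const}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$}
\title{Heights for line bundles and stable bundles\\ on arithmetic varieties}
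\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jahnel defined a height for line bundles on arithmetic varieties. On an arithmetic surface of genus $g$ he compared it with the theta height, for line bundles of degree $g$ whose degrees on the vertical components are bounded. We give an exact formula for this height in every dimension and every class in which it is defined, with no condition at the special fibers. We then extend the comparison to stable bundles of any rank in any dimension and prove a finiteness theorem, again with no condition at the special fibers. For this the height is replaced by a limit under twisting, which on surfaces is the same height up to normalization. Examples show that in higher dimension a replacement is necessary. As an application, there are only finitely many generically stable bundles of given rank and bounded arithmetic discriminant, up to twist.
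\end{abstract}

\section{Introduction}

We compare heights of bundles, defined by means of the determinant of cohomology, with heights on the moduli spaces of these bundles. Throughout, $K$ is a number field and $\X$ is a regular, projective, flat $\Oc_K$-scheme. Its generic fiber $X$ is geometrically connected of dimension $d\ge1$. We fix a conjugation invariant K\"ahler metric $\omega$ on $\X(\CC)$ and a hermitian line bundle $\Tb$ on $\X$ with $t:=c_1(T)^d>0$.

Script letters denote sheaves on $\X$, roman letters their generic fibers, and $\E(n)=\E\otimes\mathcal T^n$. We write $\Tb$ also for $\widehat c_1(\Tb)$ and identify arithmetic cycles of codimension $d+1$ with their degrees. Heights are not divided by $[K:\QQ]$.

Let $\Eb$ be a coherent sheaf such that $E$ is locally free and carries a hermitian metric. Denote by $\hchi(\Eb)$ the arithmetic degree of $\det R\Gamma(\X,\E)$ with Quillen's metric. The arithmetic Riemann--Roch theorem \cite{GS92} gives a class $\tau=1+\tau_1+\dots$, independent of $\Eb$, such that
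\begin{equation}\label{RR}
\hchi(\Eb)=\big[\hch(\Eb)\cdot\tau\big]_{d+1}.
\end{equation}
Here $\hch(\Eb)$ is defined by a finite locally free resolution and its Bott--Chern class.

\begin{no}{\bf Definition.}
Suppose that $E$ has rank $r$, is slope stable on $\X(\CC)$, and satisfies $\chi(E)\neq0$. Give $E$ a Hermite--Einstein metric. The {\it height} of $\E$ is
$$h(\E):=\widehat c_1(\Eb)\cdot\Tb^{\,d}-rt\,\frac{\hchi(\Eb)}{\chi(E)}.$$
The metric is unique up to a locally constant factor, and such a factor changes both terms by the same amount. So one may arrange $\hchi(\Eb)=0$. For $r=1$ this is Jahnel's definition \cite[1.3]{Ja95}.
\end{no}

\begin{no}{\bf Notation.}
For a Laurent polynomial $u=\sum u_jz^j$ and a polynomial $Q(n)$ put
$$u[Q]:=\sum_j u_jQ(j),\qquad \lambda(E,u):=\bigotimes_j\big(\det R\Gamma(E(j))\big)^{u_j}.$$
The second symbol is also used for families. If the $u_j$ are rational, it then denotes a class in $\Pic\otimes\QQ$. For a coherent sheaf $\G$ killed by a power of a prime $\p$ let $P_\G(n):=\sum(-1)^i\operatorname{length}_{\Oc_K}H^i(\G(n))$. If $\G=\E/\E'$, then
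\begin{equation}\label{index}
\hchi(\Eb(n))-\hchi(\Eb{}'(n))=P_\G(n)\lN .
\end{equation}
\end{no}

\begin{no}\label{A}
Fix a line bundle $\Lb_0$ with $\chi:=\chi(L_0)\ne0$. Let $J=\Pic^0_{X/K}$ and let $P_J$ be a Poincar\'e bundle on $(X\times J)_{\overline K}$. Put
$$v:=(1-z^{-1})^d-t/\chi,\qquad \Theta:=\lambda(L_0\otimes P_J,v)\in\Pic(J_{\overline K})\otimes\QQ .$$
Since $v[\chi(L_0(n))]=0$, this class does not depend on $P_J$. Let $\widehat h_\Theta$ be its N\'eron--Tate height, the sum of a quadratic and a linear form. Let $V_\p$ be the space of $\QQ$-divisors supported on the fiber $\X_\p$, modulo the multiples of $\X_\p$. It is zero for almost all $\p$. Our first result is

\noindent{\bf Theorem.} {\it There are polynomial functions $\varphi_\p$ on $V_\p$, of degree at most $d+1$, which are given on effective divisors $D$ by $\varphi_\p(D)=v[P_{\Lb_0(D)|_D}]$. For every line bundle $\mathcal M$ with $M\in J(K)$ one has
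$$h(\Lb_0\otimes\mathcal M)=h(\Lb_0)+\widehat h_\Theta(M)+\sum_\p\varphi_\p(D_\p)\lN ,$$
where $D_\p\in V_\p$ is the unique class numerically equivalent to $\mathcal M$ on $\X_\p$.}
\end{no}

\begin{no}\label{corA}
{\bf Corollary.} {\it Let $\Lb=\Lb_0\otimes\mathcal M$ with $M\in J(K)$.

{\rm a)} If the degrees of $\Lb$ on the components of the special fibers, with respect to some ample line bundle, are bounded, then $h(\Lb)-\widehat h_\Theta(M)$ takes only finitely many values.

{\rm b)} $\Theta$ is ample if and only if, for an embedding $\sigma:K\hookrightarrow\CC$, the hermitian form
$$\xi\longmapsto\frac1\chi\int_{X_\sigma} i\,\overline\xi\wedge\xi\wedge\big[\ch(L_0)\operatorname{Td}(X)\big]_{d-1}$$
on $H^{0,1}(X_\sigma)$ is positive definite.

{\rm c)} If $X$ is a curve of genus $g$ and $\deg L_0\geq g$, then only finitely many $\Lb$ have height below a given bound.}

For $d=1$, $T=\Oc(x)$ and $\deg L_0=g$ one has $v=-z^{-1}$, and $\Theta$ is the theta divisor. Thus a) contains Jahnel's main theorem \cite[1.4]{Ja95}.
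\end{no}

\begin{no}\label{setup}
For $d\ge2$ the function $h$ has two defects, which we exhibit in section \ref{examples}. It need not be bounded below on the extensions of a single line bundle. In higher rank it need not be a Weil height, even if all fibers are stable. Both defects disappear when one passes to a limit under twisting.

For this we assume that $\mathcal T$ is ample and that $\omega$ is its Chern form. {\it Stable} will mean geometrically slope stable, and {\it semistable}, without qualification, will mean pure and Gieseker semistable. Fix a polynomial $P(n)=a_0n^d+a_1n^{d-1}+\dots$ with $d!\,a_0=rt$. We call $\E$ {\it admissible} if it is reflexive and $E$ is a stable vector bundle with Hilbert polynomial $P$. By (\ref{RR}), $h(\E(n))$ is a rational function of $n$.

\noindent{\bf Definition.} The {\it limit height} $h_\infty(\E)$ is the coefficient of $1/n$ in the expansion of $h(\E(n))$ at $n=\infty$.

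This is the first coefficient that depends on $\E$. For a polynomial $Q=\sum Q_in^i$ put
$$\ell(Q):=d!\,\Big(\frac{a_1}{a_0}Q_d-Q_{d-1}\Big),$$
so that $\ell(P)=0$. Write $\Delta=2rc_2-(r-1)c_1^2$, and define $\widehat\Delta$ in the same way.
\end{no}

\begin{no}\label{fact}
{\bf Fact.} {\it With constants independent of the admissible sheaf $\E$, the following hold.

{\rm a)} $h_\infty(\E)=\ell\big(\hchi(\Eb(n))\big)+\const$.

{\rm b)} If $d=1$ and $\chi(E)\neq0$, then $h(\E)=\frac{rt}{\chi(E)}\,h_\infty(\E)+\const$.

{\rm c)} For vector bundles of fixed determinant, $h_\infty(\E)=\frac d{2r}\,\widehat\Delta(\Eb)\cdot\Tb^{\,d-1}+\const$.}
\end{no}

\begin{no}\label{B}
Let $\M$ be the projective moduli scheme of semistable sheaves on $X$ with Hilbert polynomial $P$. If $u[P]=0$, the lines $\lambda(E,u)$ define a class $\lambda_\M(u)\in\Pic(\M)\otimes\QQ$; see \ref{moduli}. Put $\Theta_\infty:=\lambda_\M(u)$ for any $u$ such that $u[Q]=\ell(Q)$ whenever $\deg Q\le d$. Further, let
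$$\delta_\p(\E):=\sup\big\{\ell(P_\G):\ \G\text{ is a quotient of }\E\text{ killed by a power of }\p\big\}\ \ge0 .$$
The fiber $\E_\p=\E/\p\E$ of an admissible sheaf is pure. It is called {\it slope semistable} if $\ell(P_\G)\le0$ for all its quotients $\G$. This is the usual notion on a possibly reducible or nonreduced scheme. Our main result is

\noindent{\bf Theorem.} {\it {\rm a)} For all admissible sheaves $\E$,
$$h_\infty(\E)=h_{\Theta_\infty}(E)+\sum_\p\delta_\p(\E)\lN+{\rm O}(1),$$
where $h_{\Theta_\infty}$ is a Weil height on $\M$ for the class $\Theta_\infty$.

{\rm b)} One has $\delta_\p(\E)=0$ if and only if $\E_\p$ is slope semistable. Every stable vector bundle on $X$ with Hilbert polynomial $P$ has an admissible extension for which all $\delta_\p$ vanish.

{\rm c)} For every $B$ there are only finitely many isomorphism classes of admissible sheaves with $h_\infty(\E)\le B$.}

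For $d=1$ the class $\Theta_\infty$ is a positive multiple of a generalized theta divisor. By Fact \ref{fact}.b), the theorem then concerns $h$ itself, in every rank and for any type of reduction.
\end{no}

\begin{no}\label{corB}
{\bf Corollary.} {\it Suppose in addition that some power of $\mathcal T$ is generated by sections of supremum norm less than $1$. Fix $r$ and $B$. Up to tensor product with line bundles, there are only finitely many vector bundles $\E$ of rank $r$ on $\X$ which have stable generic fiber and admit a hermitian metric with
$$\widehat\Delta(\Eb)\cdot\Tb^{\,d-1}\le B.$$}
\end{no}

\begin{no}{\bf Remark.}
Jahnel continued his work in \cite{Ja96} and \cite{Ja98}. The latter paper has a finiteness theorem for line bundles in higher dimension, still under a bound for the degrees on the vertical components. For $d=1$, Theorem \ref{A} can also be assembled from the Riemann--Roch and index theorems of Faltings \cite{Fa84} and Hriljac \cite{Hr}. K\"unnemann \cite{Ku} extended their description of the N\'eron--Tate pairing to higher dimension. Our proof combines Jahnel's use of the N\'eron model with the cube argument of Moret-Bailly \cite{MB}.

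Moriwaki proved $\widehat\Delta\cdot\Tb^{\,d-1}\ge0$ for generically semistable bundles \cite{Mo94,Mo95}. For $d=1$ he asked how $\hch_2$ is related to heights on the moduli space, suggested the theta divisor, and treated elliptic curves \cite[Question E]{Mo94}. Theorem \ref{B} answers this for stable bundles. Gasbarri constructed heights on moduli of bundles on a curve, by invariant theory \cite{Ga97} and, for good reduction, by Arakelov theory \cite{Ga03}. Zhang \cite{Zh} has proposed a conjectural canonical height for fibrations over curves. We know of no earlier comparison or finiteness theorem with $r\ge2$ and $d\ge2$.

The class $\Theta_\infty$ goes back to Le Potier and J.~Li; see \cite[Chapter 8]{HL} and \cite{GT}. The upper estimate in section \ref{analysis} follows the restriction method of Donaldson \cite{Do} and Moriwaki \cite{Mo95}. Extensions of the Quillen metric beyond the stable locus are studied in \cite{BiS} and \cite{BuS}. Our proof of Theorem \ref{B} uses compactness and gives no effective value for the ${\rm O}(1)$.
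\end{no}

\begin{no}{\bf Proof of Fact \ref{fact}.}
By (\ref{RR}) we have $\hchi(\Eb(n))=b_0n^{d+1}+b_1n^d+b_2n^{d-1}+\dots$, where $b_0$ is constant and
$$d!\,b_1=\widehat c_1\cdot\Tb^{\,d}+\const,\qquad (d-1)!\,b_2=(\hch_2+\widehat c_1\tau_1)\cdot\Tb^{\,d-1}+\const .$$
Division by $P(n)$ gives
$$h(\E(n))=\const\cdot n+\const+\frac{d!\,(a_1b_1/a_0-b_2)+\const}{n}+{\rm O}(n^{-2}).$$
This is a). For $d=1$ the last two terms add up to $h_\infty(\E)/(n+a_1/a_0)$, and $n=0$ gives b). For c), scale the metric so that $\det\Eb$ is a fixed hermitian line bundle, and use $2r\,\hch_2=\widehat c_1^{\,2}-\widehat\Delta$. \eop
\end{no}

\section{Line bundles and the Picard variety}

In this section we prove Theorem \ref{A} and Corollary \ref{corA}. The extra assumptions of \ref{setup} are not needed here. Put $f(\mathcal M):=h(\Lb_0\otimes\mathcal M)-h(\Lb_0)$. For $\Lb=\Lb_0\otimes\mathcal M$, formula (\ref{RR}) gives
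\begin{equation}\label{hv}
h(\Lb)=v\big[\hchi(\overline\Lb(n))\big]+\const .
\end{equation}
It also shows that $f(\mathcal M_1^{n_1}\otimes\dots\otimes\mathcal M_s^{n_s})$ is a polynomial of degree at most $d+1$ in $n_1,\dots,n_s$.

\begin{no}\label{poinc}
Choose an extension of $K$, of degree $e$ say, over which $X$ has a point. The norm of a Poincar\'e bundle over that field is a line bundle on $X\times J$ whose classifying map is $[e]:J\to J$. Let $\mathcal J$ be the identity component of the N\'eron model of $J$. The scheme $\X\times\mathcal J$ is smooth over $\X$, hence regular. So our bundle extends to a line bundle $\Pc$ on it. We may assume $\Pc$ to be trivial on $\X\times\{0\}$. The fibers of $\mathcal J$ are connected. Therefore, for $x\in\mathcal J(\Oc_K)$, the bundle $\Pc_x$ is algebraically equivalent to zero on every fiber of $\X$.

Over $\CC$, up to a bundle coming from $J$, the bundle $\Pc$ is the pullback of the $e$-th power of the Poincar\'e bundle on $\operatorname{Alb}(X)\times J$. Hence it has a conjugation invariant metric whose curvature vanishes on every $X\times\{x\}$ and is invariant under the translations of $J$.

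\noindent{\bf Proposition.} {\it For $x\in\mathcal J(\Oc_K)$ one has $f(\Pc_x)=\widehat h_\Theta(ex)$.}
\pf
Let $\overline{\mathcal N}$ be the line bundle $\lambda(\Lb_0\otimes\Pc,\chi v)$ on $\mathcal J$ with Quillen's metric. Its generic fiber has class $\chi\cdot[e]^*\Theta$. The determinant of cohomology commutes with base change, so (\ref{hv}) gives $\hdeg x^*\overline{\mathcal N}=\chi f(\Pc_x)+\const$. By Lemma \ref{lattice}, the difference $f(\Pc_x)-\widehat h_\Theta(ex)$ is bounded.

By the curvature theorem of \cite{BGS}, the Chern form of $\overline{\mathcal N}$ is the $(1,1)$-part of
\begin{equation}\label{curv}
\chi\int_X\ch(\overline\Pc)\,\ch(\overline L_0)\;v\big(\exp c_1(\Tb)\big)\operatorname{Td}(X,\omega).
\end{equation}
So it is translation invariant. For $I\subseteq\{1,2,3\}$ let $s_I:\mathcal J^3\to\mathcal J$ be the sum of the coordinates in $I$. The hermitian line bundle $\bigotimes_I(s_I^*\overline{\mathcal N})^{(-1)^{|I|}}$ has curvature zero, and it is generically trivial by the theorem of the cube. As $\mathcal J^3$ is smooth with integral fibers, this bundle comes from $\operatorname{Spec}\Oc_K$, together with its metric. It is trivial along the zero section, hence trivial.

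Thus the third differences of $x\mapsto f(\Pc_x)-\widehat h_\Theta(ex)$ vanish. A bounded function with this property is constant, and ours vanishes at $0$. \eop
\end{no}

\begin{no}{\bf Proof of Theorem \ref{A}.}
For a divisor $D$ supported on $\X_\p$ put $\varphi_\p(D):=f(\Oc(D))/\lN$. This is a polynomial in $D$. If $D$ is effective, (\ref{index}) and (\ref{hv}) give
\begin{equation}\label{vert}
h(\Lb(D))-h(\Lb)=v[P_{\Lb(D)|_D}]\lN .
\end{equation}
The right hand side vanishes for $D=\X_\p$. So $\varphi_\p$ is a polynomial on $V_\p$ with the values stated.

For $\Lb=\Lb_0\otimes\Pc_x$ the right hand side of (\ref{vert}) does not depend on $x$. Indeed, $\Oc_D$ is a successive extension of sheaves on $\X_\p$, where $\Pc_x$ is algebraically trivial. Hence, for every effective vertical divisor $D=\sum D_{(\p)}$,
\begin{equation}\label{special}
f(\Pc_x(D))=\widehat h_\Theta(ex)+\sum_\p\varphi_\p(D_{(\p)})\lN .
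\end{equation}

Let $\mathcal H$ be ample on $\X$. The fibers of $\X$ are connected, so by Zariski's lemma the form $D^2\cdot\mathcal H^{d-1}$ is negative definite on $V_\p$. This shows that $D_\p$ is unique.

The group $\mathcal J(\Oc_K)$ has finite index in $J(K)$. So for every sufficiently divisible $m$ we have $\mathcal M^m\cong\Pc_x(D)$ with $x=(m/e)M$ and $D$ vertical. Adding the divisor of an integer, we can make $D$ effective. Thus $D_\p$ exists and equals $D_{(\p)}/m$. Now (\ref{special}) reads
$$f(\mathcal M^m)=\widehat h_\Theta(mM)+\sum_\p\varphi_\p(mD_\p)\lN .$$
Both sides are polynomials in $m$, so they also agree for $m=1$. \eop
\end{no}

\begin{no}{\bf Proof of Corollary \ref{corA}.}
a) By Zariski's lemma, the degrees on the components of $\X_\p$ determine $D_\p$.

b) Let $\xi_j$ be a basis of the harmonic $(0,1)$-forms on $X_\sigma$, and let $y_j$ be the corresponding coordinates on $J_\sigma$. A normalized Poincar\'e bundle has Chern form $\frac i{2\pi}\sum(dy_j\wedge\xi_j-d\overline y_j\wedge\overline\xi_j)$. Insert it in the integral (\ref{curv}). Only its square contributes, and only the constant term $-t/\chi$ of $v(\exp c_1(\Tb))$. So the hermitian form of $\Theta$ is a positive multiple of the one stated.

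c) Here $\chi>0$, so $\Theta$ is ample. The quadratic part $-\frac t{2\chi}D^2$ of $\varphi_\p$ is positive definite, and $D_\p$ runs through a lattice in $V_\p$. So a bound for $h$ leaves finitely many possibilities for $M$ and the $D_\p$. These determine $\mathcal M$ up to a finite group, since $\Pic(\Oc_K)$ is finite and almost all fibers are reduced. \eop
\end{no}

\section{The moduli space and restriction to curves}

From here to the end of section \ref{finite} we work under the assumptions of \ref{setup}.

\begin{no}\label{moduli}
We use Langer's boundedness theorem \cite[Theorem 4.4]{La04}. It says that the pure sheaves on the geometric fibers of $\X$ with Hilbert polynomial $P$ and bounded maximal slope form a bounded family.

Fix a large $n_0$ and put $\nu=P(n_0)$. In the Quot scheme of $\Oc_\X(-n_0)^\nu$ over $\Oc_K$, let $\mathcal R$ be the open set of semistable quotients $F$ with Hilbert polynomial $P$ for which the $\nu$ given sections are a basis of $H^0(F(n_0))$. No such $F(n_0)$ has higher cohomology. Let $\Qc$ be the universal quotient. Then $\M$ is a good quotient $\rho:R=\mathcal R_K\to\M$ by ${\rm GL}_\nu$ \cite[4.3]{HL}. By the Kempf--Ness theorem, some compact subset of $R(\CC)$ maps onto $\M(\CC)$. The stable vector bundles form an open subscheme $U\subseteq\M$.

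Let $u$ be integral with $u[P]=0$. The Hilbert polynomials of the summands of a polystable sheaf are proportional to $P$. So the stabilizers of points in closed orbits act trivially on $\lambda(\Qc,u)$, and this bundle descends to a line bundle $\lambda_\M(u)$ \cite[Theorems 4.2.15 and 8.1.5]{HL}. Since $(1-[T])^{d+1}=0$ in the Grothendieck ring of $X$, it depends only on $u$ modulo $(1-z)^{d+1}$, that is, on the values $u[Q]$ for $\deg Q\le d$. In particular, $\Theta_\infty$ is well defined.
\end{no}

\begin{no}\label{flags}
Given $m_1,\dots,m_{d-1}$, a {\it flag} is a chain of smooth varieties
$$X=Y_0\supset Y_1\supset\dots\supset Y_{d-1}=C,$$
where $Y_j$ is the divisor on $Y_{j-1}$ of a section $s_j\in H^0(X,T^{m_j})$. We choose the $m_j$ one after the other, so large and divisible that the following hold over $\CC$, for every embedding of $K$.

i) For every semistable sheaf $E$ with Hilbert polynomial $P$ there is a flag such that $E$ is locally free near $C$ and $E|_C$ is semistable.

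ii) For every flag and every $E\in U(\CC)$, all $E|_{Y_j}$ are stable.

iii) For every flag, the map $E\mapsto E|_C$ is injective on $U(\CC)$.

Here i) follows from Flenner's theorem \cite[Theorem 7.1.1]{HL}: slope semistability is preserved on a general hypersurface whose degree exceeds a bound depending only on the rank and on the dimension and degree of the variety. Statement ii) follows from \cite[Theorem 5.2]{La04}: a stable bundle remains stable on every smooth hypersurface whose degree exceeds a bound depending only on these data and on the discriminant. For iii), boundedness and Serre duality give $H^1(Y_{j-1},\mathcal Hom(E,E')(-m_j))=0$ for large $m_j$, uniformly in $E$, $E'$ and $Y_{j-1}$. An isomorphism on $Y_j$ then lifts to $Y_{j-1}$, and the lift is an isomorphism by stability.
\end{no}

\begin{no}\label{Lambda}
The linear polynomial $P_C(n)=\chi(E|_C(n))$ depends only on $P$ and the $m_j$. Put
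$$w:=P_C(1)-P_C(0)z,\qquad u_j:=w\prod_{i>j}(1-z^{-m_i}),\qquad\Lambda(E):=\lambda(E,u_0)^{-1}.$$
Then $w(1)>0$ and $u_0[P]=w[P_C]=0$. For $\deg Q\le d$, the number $u_0[Q]$ is $w(1)m_1\cdots m_{d-1}(d-1)!\,Q_{d-1}$ plus a fixed multiple of $Q_d$. It vanishes for $Q=P$, so
$$-u_0[Q]=\kappa\,\ell(Q),\qquad \kappa:=w(1)m_1\cdots m_{d-1}/d>0 .$$
Thus the lines $\Lambda(E)$ form a line bundle $\Lambda$ on $\M$ of class $\kappa\Theta_\infty$. Let $|\cdot|_{\rm HE}$ be the Quillen norm on $\Lambda(E)$ given by a Hermite--Einstein metric. The coefficient of $n^{d+1}$ in $\hchi(\Eb(n))$ is constant, so Fact \ref{fact}.a) gives
\begin{equation}\label{hLambda}
\kappa\,h_\infty(\E)=\hdeg\big(\Lambda(\E),|\cdot|_{\rm HE}\big)+\const .
\end{equation}

Given a flag, the restriction sequences of the $s_j$ identify $\Lambda(E)$ with each of the lines $\lambda(E|_{Y_j},u_j)^{-1}$. The last of them is the fiber at $E|_C$ of $\Theta_C:=\lambda_{\M_C}(w)^{-1}$, where $\M_C$ is the moduli space of semistable bundles on $C$ with Hilbert polynomial $P_C$. The bundle $\Theta_C$ is ample. Indeed, the polarization of $\M_C$ as a quotient is $\lambda_{\M_C}(P_C(n)z^l-P_C(l)z^n)$ with $l\gg n\gg0$, and this Laurent polynomial is a negative multiple of $w$ modulo $(1-z)^2$.
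\end{no}

\section{Quillen metrics near the boundary of the moduli space}\label{analysis}

In this section we fix an embedding $K\hookrightarrow\CC$ and work over $\CC$.

\begin{no}\label{steps}
Fix a flag, and scale the $s_j$ so that $\|s_j\|\le1$. Let $E\in U(\CC)$, and let $\alpha$ be the harmonic form on $X$ in the class $c_1(E)$. There are only finitely many possibilities for $\alpha$ and for the cohomology class $\ch(E)$. An {\it $\alpha$-metric} on $E|_{Y_j}$ is a hermitian metric $k$ with first Chern form $\alpha|_{Y_j}$. It induces a Quillen norm $|\cdot|_{j,k}$ on $\lambda(E|_{Y_j},u_j)^{-1}=\Lambda(E)$. Since $u_0[P]=0$, this norm does not change when $k$ is multiplied by a constant.

By \ref{flags}.ii) and \cite{Do}, the bundle $E|_{Y_j}$ has a Hermite--Einstein metric. A conformal change turns it into an $\alpha$-metric $k_j$. For $j=0$ no change is needed, so $|\cdot|_{0,k_0}=|\cdot|_{\rm HE}$.

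\noindent{\bf Lemma.} {\it Let $0\ne e\in\Lambda(E)$.

{\rm a)} Put $\kappa_j=w(1)m_{j+1}\cdots m_{d-1}/2r$. For $1\le j\le d-1$ and every $\alpha$-metric $k$ on $E|_{Y_{j-1}}$,
$$\log|e|_{j-1,k}=\log|e|_{j,k}+\kappa_j\int_{Y_{j-1}}\log\|s_j\|\;\Delta(E,k)\wedge\omega^{d-1-j}+{\rm O}(1),$$
with a bound independent of $E$ and $k$.

{\rm b)} For every $\alpha$-metric $k$ on $E|_{Y_j}$ one has $|e|_{j,k}\le|e|_{j,k_j}$.}
\pf
a) By Lemma \ref{BL}, the difference of the two logarithms is
$$-\int_{Y_{j-1}}\ch(E,k)\wedge u_j(\exp\omega)\wedge S,$$
where $S$ is a fixed current whose part of degree $0$ is $\log\|s_j\|+\const$. The form $u_j(\exp\omega)$ begins with $2r\kappa_j\,\omega^{d-1-j}$, and $\dim Y_{j-1}=d+1-j$. So only $\ch_0=r$, $\ch_1=\alpha$ and $\ch_2=(\alpha^2-\Delta)/2r$ occur, and $\ch_2$ meets only the part of degree $0$ of $S$. All terms other than the one displayed in the statement depend only on $\alpha$ and the class $\ch(E)$.

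b) After scaling, $\det k=\det k_j$. So the Bott--Chern function $\widetilde\ch_1(k,k_j)$ vanishes. By the same count of degrees, the anomaly formula of \cite{BGS} involves only $\int_{Y_j}\widetilde\ch_2(k,k_j)\wedge\omega^{d-1-j}$. It shows that $\log|e|_{j,k_j}-\log|e|_{j,k}$ is a positive multiple of Donaldson's functional of $k$ relative to $k_j$. Among the metrics of given determinant, this functional is minimal at the one conformal to a Hermite--Einstein metric (\cite{Do}, \cite[\S6]{Mo94}). \eop
\end{no}

\begin{no}\label{upper}
{\bf Corollary.} {\it Fix a flag and a continuous metric $\|\cdot\|_C$ on $\Theta_C$. There is a constant $c$ such that $|e|_{\rm HE}\le c\,\|e\|_C$ for all $E\in U(\CC)$ and $e\in\Lambda(E)$.}
\pf
The Kobayashi--L\"ubke inequality \cite[IV.4]{Ko} says that $\Delta(E,k_{j-1})\wedge\omega^{d-1-j}\ge0$ at every point of $Y_{j-1}$. Since $\log\|s_j\|\le0$, the lemma gives
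$$\log|e|_{j-1,k_{j-1}}\le\log|e|_{j,k_{j-1}}+{\rm O}(1)\le\log|e|_{j,k_j}+{\rm O}(1).$$
Add these inequalities and apply Lemma \ref{curve} to $(E|_C,k_{d-1})$. \eop
\end{no}

\begin{no}\label{bounded}
{\bf Proposition.} {\it Let $\|\cdot\|$ be a continuous metric on $\Lambda$ over $\M(\CC)$. Then the function $\log(|\cdot|_{\rm HE}/\|\cdot\|)$ is bounded on $U(\CC)$.}
\pf
Let $R'$ be a resolution of singularities of $R_{\rm red}$, and write $E_q$ for the sheaf belonging to $q\in R'$. A compact subset of $R'(\CC)$ maps onto $\M(\CC)$. So it suffices to treat a small connected neighbourhood $W$ of a point $q_0$. Let $e$ be a holomorphic frame of $\Lambda(\Qc)$ on $W$, and let $W^\circ$ be the part of $W$ lying over $U$. We have to bound $\log|e(q)|_{\rm HE}$ on $W^\circ$, and we may shrink $W$ as we go. The form $\alpha$ is the same for all $q\in W$.

Choose a flag as in \ref{flags}.i) for $E_{q_0}$. Then $\Qc$ is locally free on $W\times\Omega$ for a neighbourhood $\Omega$ of $C$, and $E_q|_C$ is semistable for all $q\in W$. The Koszul complex of $(s_1,\dots,s_{d-1})$ resolves $\Oc_C$ and is locally split exact away from $C$. Tensored with $\Qc$, it therefore resolves $\Qc|_{W\times C}$. Hence the identifications of \ref{Lambda} extend to an isomorphism over all of $W$ between $\Lambda(\Qc)$ and the pullback of $\Theta_C$. Thus $\|e(q)\|_C$ is continuous on $W$, and Corollary \ref{upper} gives the upper bound.

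For the lower bound we use a test metric. For $q\in W^\circ$, the surjection $\Oc^\nu\to E_q(n_0)$ defines a map $f_q$ from $X$ to a Grassmannian, and a quotient metric on $E_q$. Let $k(q)$ be an $\alpha$-metric conformal to it. By Lemma \ref{steps},
$$\log|e(q)|_{\rm HE}\ \ge\ \log|e(q)|_{0,k(q)}=\log|e(q)|_{d-1,k(q)}+\int_X\Delta(E_q,k(q))\wedge\gamma+{\rm O}(1),$$
where
$$\gamma:=\sum_{j=1}^{d-1}\kappa_j\log\|s_j\|\;\omega^{d-1-j}\wedge\delta_{Y_{j-1}} .$$

Consider the first term on the right. The quotient metrics on $E_q|_C$ form a smooth family on all of $W$. Up to a constant, the conformal factor on $C$ is determined by a Poisson equation on $C$ alone. So, up to constant factors, the metrics $k(q)|_C$ extend to a smooth family on $W$. Quillen norms vary smoothly in such families \cite{BGS}. Hence the first term is bounded near $q_0$.

For $d=1$ there is no second term. For $d\ge2$, the Poincar\'e--Lelong formula and $\kappa_{j-1}=m_j\kappa_j$ give a telescoping sum:
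$$dd^c\gamma=\tfrac12\kappa_{d-1}\big(\delta_C-m_1\cdots m_{d-1}\,\omega^{d-1}\big).$$
The form $\Delta$ is unchanged by tensor product with a hermitian line bundle. So $\Delta(E_q,k(q))=f_q^*\Phi$, where $\Phi$ is the discriminant form of the universal quotient bundle on the Grassmannian. The pullback of the Pl\"ucker form has the fixed class $c_1(E_q(n_0))$. Finally, the $f_q|_\Omega$ are restrictions of a holomorphic map on $W\times\Omega$. By Lemma \ref{green}, the second term is bounded as well. \eop
\end{no}

\section{Comparing integral models}

\begin{no}\label{langton}
Let $E$ be a stable vector bundle on $X$ with Hilbert polynomial $P$. A {\it model} of $E$ is a coherent extension to $\X$ which is flat over $\Oc_K$. The definitions of $h_\infty$ and $\delta_\p$, and Fact \ref{fact}.a), apply to all models.

Almost all fibers of a model are semistable. At the remaining primes we apply Langton's theorem: a flat sheaf on a projective scheme over a discrete valuation ring, with semistable generic fiber, has a subsheaf with the same generic fiber and semistable special fiber. (See \cite[Theorem 2.B.1]{HL}, and \cite[\S5.1]{La14}, \cite[\S4]{Li} for mixed characteristic.) We obtain a model $\E^0$ all of whose fibers are semistable. As its fibers are pure, it satisfies Serre's condition $S_2$ and is admissible.

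\noindent{\bf Proposition.} {\it One has $h_\infty(\E^0)=h_{\Theta_\infty}(E)+{\rm O}(1)$, with a bound independent of $E$ and $\E^0$.}
\pf
Choose a projective model of $(\M,\Lambda)$ and continuous metrics at the infinite places. They give the $K$-line $\Lambda(E)$ a lattice and norms, of arithmetic degree $\kappa h_{\Theta_\infty}(E)+{\rm O}(1)$. We compare these with the lattice and norms in (\ref{hLambda}).

For each $\p$, a basis of $H^0(\E^0(n_0))\otimes\Oc_{K,\p}$ gives a point of $\mathcal R(\Oc_{K,\p})$. The isomorphism $\Lambda(\Qc)_K\cong\rho^*\Lambda$ is equivariant, so the resulting identification of $K$-lines does not depend on the basis. By Lemma \ref{lattice} there is a fixed integer $a$ such that each of the two lattices contains $a$ times the other. By Proposition \ref{bounded} the norms differ by bounded factors. \eop
\end{no}

\begin{no}\label{local}
{\bf Proposition.} {\it Let $\E$ be an admissible model of $E$. Then $\delta_\p(\E)=0$ if and only if $\E_\p$ is slope semistable, and
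$$h_\infty(\E)=h_\infty(\E^0)+\sum_\p\delta_\p(\E)\lN .$$
The numbers $\delta_\p(\E)$ lie in a discrete subgroup of $\QQ$ that depends only on $P$.}
\pf
If $\G$ is a quotient of $\E$, then every $\p^i\G/\p^{i+1}\G$ is a quotient of $\E_\p$. So slope semistability of $\E_\p$ implies $\delta_\p(\E)=0$. The converse is clear. In particular $\delta_\p(\E^0)=0$.

For two models $\E,\E'$, localize at $\p$, choose $i$ with $\p^i\E'\subseteq\E$, and put
$$\iota_\p(\E,\E'):=\ell\big(P_{\E/\p^i\E'}\big).$$
This does not depend on $i$, because $\ell(P)=0$. It satisfies $\iota_\p(\E,\E'')=\iota_\p(\E,\E')+\iota_\p(\E',\E'')$. Hence
$$\delta_\p(\E)=\sup_{\E'}\iota_\p(\E,\E')=\iota_\p(\E,\E^0)+\delta_\p(\E^0)=\iota_\p(\E,\E^0).$$
After multiplying $\E^0$ by an integer we have $\E^0\subseteq\E$. The formula now follows from (\ref{index}) and Fact \ref{fact}.a). For the last assertion, note that the integer valued polynomials of degree at most $d$ form a finitely generated group, on which $\ell$ takes rational values. \eop
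\end{no}

Propositions \ref{langton} and \ref{local} prove parts a) and b) of Theorem \ref{B}.

\section{Finiteness and end of the proof}\label{finite}

The class $\Theta_\infty$ is in general not ample, so finiteness needs an argument already on the generic fiber.

\begin{no}\label{north}
{\bf Lemma.} {\it Only finitely many points of $U(K)$ have $h_{\Theta_\infty}$ below a given bound.}
\pf
Choose a flag defined over $K$. Restriction gives a morphism ${\rm res}:U\to\M_C$ which is injective on points and satisfies ${\rm res}^*\Theta_C=\Lambda|_U$. Let $\theta_0,\dots,\theta_s$ be a basis of the sections of a very ample power $\Theta_C^m$. By \ref{upper} and \ref{bounded}, the sections ${\rm res}^*\theta_i$ are bounded on $U(\CC)$ with respect to a continuous metric on $\Lambda^m$ over $\M(\CC)$. So they have no poles on the normalization of the reduced closure of $U$, and they extend to global sections there. They have no common zero over $U$. Therefore
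$$h_{\Theta_C}({\rm res}\,E)\le\kappa\,h_{\Theta_\infty}(E)+{\rm O}(1)$$
on $U(K)$. Now apply Northcott's theorem on $\M_C$. \eop
\end{no}

\begin{no}\label{models}
{\bf Lemma.} {\it Fix $E$, $\p$ and $B$. Localized at $\p$ and up to multiplication by powers of $\p$, there are only finitely many admissible models of $E$ with $\delta_\p(\E)\le B$. For almost all $\p$, the only one with $\delta_\p(\E)=0$ is $\E^0$.}
\pf
We may pass to the completion $\mathfrak o$ of $\Oc_K$ at $\p$. If $\delta_\p(\E)\le B$, every subsheaf $\mathcal F\subseteq\E_\p$ satisfies $\ell(P_{\mathcal F})\ge-B$. This bounds the maximal slope of $\E_\p$. By Langer's theorem there is an $n$ such that all these $\E_\p(n)$, and $\E^0_\p(n)$, are globally generated and have no higher cohomology. Then $\E(n)$ is generated by the lattice $H^0(\E(n))$, of rank $\mu=P(n)$. Fix a basis of $H^0(\E^0(n))$.

Consider pairs $(q,A)$, where $q$ is an $\mathfrak o$-flat quotient $\Oc(-n)^\mu\to\E_q$ with Hilbert polynomial $P$, and $A$ is a $\mu\times\mu$ matrix over $\mathfrak o$. They form a compact space, since the Quot scheme is of finite type and the residue field is finite. Let $Z$ be the subset defined by the following conditions.

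i) The special fiber of $\E_q(n)$ is pure and has no higher cohomology. The $\mu$ given sections are a basis of its $H^0$.

ii) $\delta_\p(\E_q)\le B$.

iii) $A$ is nonzero modulo $\p$ and induces a homomorphism $\E^0\to\E_q$.

\noindent Each of these is a conjunction of conditions on the reductions of $(q,A)$ modulo powers of $\p$. So $Z$ is closed, hence compact.

Let $(q,A)\in Z$. By i), the generic fiber $E_q$ is torsion free. We claim that it is slope semistable. Otherwise $\E_q$ has a flat quotient $\mathcal F$ whose Hilbert polynomial $Q$ satisfies $\ell(Q)>0$. The quotients $\mathcal F/\p^i\mathcal F$ have polynomials $iQ$, contrary to ii). Since $E$ is stable, the nonzero map $E\to E_q$ is therefore injective. The Hilbert polynomials agree, so it is an isomorphism and $\det A\ne0$. By compactness, the valuation of $\det A$ is bounded on $Z$.

Now scale a model $\E$ with $\delta_\p(\E)\le B$ so that $\E^0\subseteq\E$ and $\E^0\not\subseteq\p\E$. Together with a basis of $H^0(\E(n))$ it gives a point of $Z$. So $H^0(\E(n))$ contains $H^0(\E^0(n))$ with bounded index. There are only finitely many such lattices, and they determine $\E$.

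For the last assertion, note that $\E^0_\p$ is slope stable for almost all $\p$, since stability is an open condition. Let $\delta_\p(\E)=0$, and scale so that $\E\subseteq\E^0$ and $\E\not\subseteq\p\E^0$. The map $\E_\p\to\E^0_\p$ is nonzero and goes from a slope semistable sheaf to a slope stable sheaf of the same slope. So its cokernel has dimension less than $d$. By Nakayama's lemma $\E=\E^0$ in codimension one, and hence everywhere, as $\E$ is reflexive. \eop
\end{no}

\begin{no}{\bf Proof of Theorem \ref{B}.c).}
All $\delta_\p$ are nonnegative. By part a) and Lemma \ref{north}, the bound $h_\infty(\E)\le B$ leaves finitely many points of $U(K)$. By Hilbert's Theorem 90, each comes from at most one bundle $E$. Fix $E$. By Proposition \ref{local}, the sum $\sum\delta_\p(\E)\lN$ is bounded, and the $\delta_\p(\E)$ lie in a fixed discrete group. So they are bounded, and they vanish outside a fixed finite set of primes. By Lemma \ref{models} there are finitely many $\E$ up to multiplication by fractional ideals. The class group of $K$ is finite, and the assertion follows. \eop
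\end{no}

\begin{no}{\bf Proof of Corollary \ref{corB}.}
The group $\Pic(\X)$ is finitely generated, and $\widehat\Delta$ is invariant under twisting by hermitian line bundles. So we may fix $\det\E$. By \cite[Theorem 6.3]{Mo94}, the Hermite--Einstein metric minimizes $\widehat\Delta(\Eb)\cdot\Tb^{\,d-1}$, so we may use that metric.

We claim that only finitely many Hilbert polynomials occur. This is clear for $d=1$. Let $d\ge2$. The hypotheses on $\Tb$ persist when its norm is multiplied by $\exp\varepsilon$ for a small $\varepsilon>0$. Moriwaki's inequality \cite{Mo95} for this new metric reads
$$\widehat\Delta(\Eb)\cdot\Tb^{\,d-1}\ \ge\ (d-1)\,\varepsilon\,[K:\QQ]\;\Delta(E)\cdot c_1(T)^{d-2}.$$
So $\Delta(E)\cdot c_1(T)^{d-2}$ is bounded above. Stable bundles of fixed rank and determinant with this property form a bounded family \cite[Theorem 4.4]{La04}. This proves the claim. For each Hilbert polynomial, apply Fact \ref{fact}.c) and Theorem \ref{B}.c). \eop
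\end{no}

\section{Two examples}\label{examples}

The following examples show that, for $d\ge2$, neither part c) nor part a) of Theorem \ref{B} holds in general with $h$ in place of $h_\infty$.

\begin{no}
{\bf Proposition.} {\it Let $d\ge2$. After two blow-ups in the special fibers of $\X$, the function $h$ is unbounded above and below on the extensions of every line bundle $L$ with $\chi(L)\neq0$, for every choice of $\Tb$.}
\pf
Blow up a closed point in one smooth fiber, and a smooth complete intersection curve $\Gamma$ of ample divisors in another. Such a curve is obtained by reducing one on $X$ modulo a large prime. Its normal bundle $N_\Gamma$ in $\X$ has positive degree. Let $D_1,D_2$ be the exceptional divisors. Then $D_1^{d+1}$ has sign $(-1)^d$, while $D_2^{d+1}=(-1)^{d+1}\deg N_\Gamma$. By (\ref{RR}), $h(\Lb(nD_i))$ is a polynomial in $n$ whose leading term is a positive multiple of $-D_i^{d+1}n^{d+1}/\chi(L)$. \eop
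\end{no}

\begin{no}
Let $\X=\mathbf P^2_\ZZ$ and $\Tb=\overline{\Oc(1)}$ with the Fubini--Study metric. For coprime integers $a\neq0$ and $b$ define $\E=\E_{a,b}$ by
$$0\to\Oc(-3)\xrightarrow{(x_0,\ x_1^2,\ ax_2^2+bx_1x_2)}\Oc(-2)\oplus\Oc(-1)^2\to\E\to0 .$$
Then $\det\E=\Oc(-1)$ and $P(n)=n^2+2n-1$.

\noindent{\bf Proposition.} {\it The sheaves $\E_{a,b}$ are admissible and all their fibers are stable. For every $n\in\ZZ$,
$$P(n)\,h(\E_{a,b}(n))=(n+1)\,h_\infty(\E_{a,b})-2\log|a|+\const .$$
The function $h(\E_{a,b}(n))$ does not agree up to ${\rm O}(1)$ with any Weil height on the moduli space.}
\pf
Over any field and for any $(a:b)\in\mathbf P^1$, the three forms have at most one common zero, and none if $a\neq0$. So the cokernel $F$ is torsion free. The two quadrics are linearly independent modulo $x_0$. Hence $H^0(F^{\vee\vee})=H^0(F^\vee(-1))=0$, which means that $F$ is stable. This proves the first assertion and gives a morphism $\mathbf P^1_\QQ\to\M$.

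Scale the Hermite--Einstein metric so that $\det\Eb=\overline{\Oc(-1)}$. Then $\Eb^\vee\cong\Eb(1)$. The sheaf $\mathcal Ext^1(\E,\Oc)$ is given by the module $\ZZ[x_1]/(x_1^2,a+bx_1)$, which has order $a^2$. Dualizing the resolution therefore gives $-\hch_3(\Eb)=\hch_3(\Eb(1))-2\log|a|$, that is,
$$2\,\hch_3(\Eb)+\hch_2(\Eb)\cdot\Tb=2\log|a|+\const .$$
The class $\tau_1$ equals $\frac32\Tb$ up to a constant at infinity. By (\ref{RR}),
$$\hchi(\Eb(n))=(n+1)\,\hch_2(\Eb)\cdot\Tb+\log|a|+Q(n),$$
with a polynomial $Q$ independent of $a,b$. Thus $h_\infty(\E)=-2\,\hch_2(\Eb)\cdot\Tb+\const$, and the formula follows.

On our family, every Weil height on $\M$ is a multiple of $\log\max(|a|,|b|)$ up to ${\rm O}(1)$. By Theorem \ref{B}, so is $h_\infty$. But $\log|a|$ is not, as one sees by comparing $(a,b)=(m,1)$ with $(1,m)$. \eop
\end{no}

\section{Auxiliary lemmata}

\begin{no}\label{lattice}
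{\bf Lemma.} (Comparison of lattices.) {\it Let $\mathcal S$ be quasi-projective and $\mathcal Z$ projective over $\Oc_K$, with line bundles $\mathcal N$ on $\mathcal S$ and $\mathcal N'$ on $\mathcal Z$. Suppose given a morphism $\rho:\mathcal S_K\to\mathcal Z_K$ and an isomorphism $N\cong\rho^*N'$. Then there is an integer $a\ge1$ with the following property. For all $\p$ and all $q\in\mathcal S(\Oc_{K,\p})$, each of the two lattices that $\mathcal N$ and $\mathcal N'$ define in the line $N_q$ contains $a$ times the other.}
\pf
Let $\mathcal S'\subseteq\mathcal S\times\mathcal Z$ be the schematic closure of the graph of $\rho$. It is proper over $\mathcal S$, so every $q$ lifts to it. It is flat and of finite type over $\Oc_K$. So the given isomorphism and its inverse extend over $\mathcal S'$ after multiplication by some $a$. \eop
\end{no}

\begin{no}\label{BL}
{\bf Lemma.} (The Bismut--Lebeau formula for a divisor.) {\it Let $Z$ be a compact connected K\"ahler manifold and $Y$ the smooth divisor of a section $s$ of a hermitian line bundle $\overline N$. There is a sum $S$ of $(p,p)$-currents on $Z$, whose part of degree $0$ is $\log\|s\|+\const$, with the following property. For every hermitian holomorphic vector bundle $\overline F$ on $Z$, the Quillen norms $|\cdot|_Z$ and $|\cdot|_Y$ on the two sides of
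$$\det R\Gamma(F)\otimes\det R\Gamma(F\otimes N^{-1})^{-1}\cong\det R\Gamma(F|_Y)$$
satisfy $\log|\cdot|_Z-\log|\cdot|_Y=\int_Z\ch(\overline F)\wedge S$.}
\pf
First take a metric on $N$ for which $ds$ identifies the normal bundle of $Y$ isometrically with $N|_Y$. Apply \cite[Theorem 0.1]{BL} to the resolution $F\otimes(N^{-1}\to\Oc)$ of $F|_Y$. Its Bott--Chern current is the product of $\ch(\overline F)$ with that of $N^{-1}\to\Oc$. The other terms of the formula are integrals of $\ch(\overline F)$ against fixed forms on $Z$ or on $Y$. This gives $S$. By the anomaly formula \cite{BGS}, a change of the metric on $N$ adds a smooth form to $S$.

To identify the part $S_0$ of degree $0$, recall that the Bott--Chern current of $N^{-1}\to\Oc$ transgresses $c_1(\overline N)-\delta_Y$ in lowest degree. In our normalization this says $2\,dd^cS_0=\delta_Y-c_1(\overline N)=dd^c\log\|s\|^2$. \eop
\end{no}

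\begin{no}\label{curve}
{\bf Lemma.} (Bundles on a curve.) {\it Let $C/\CC$, $w$ and $\Theta_C$ be as in \ref{Lambda}. Fix a real $(1,1)$-form $\alpha$ on $C$ and a continuous metric $\|\cdot\|_C$ on $\Theta_C$. There is a constant $c$ with the following property. If $F\in\M_C(\CC)$ is stable and $k$ is a metric on $F$ with Chern curvature form $\frac\alpha r\cdot{\rm id}$, then the Quillen norm on $\lambda(F,w)^{-1}$ is at most $c\,\|\cdot\|_C$.}
\pf
As in \ref{bounded}, it suffices to work on the Quot scheme near one semistable bundle $F_0$. By a theorem of Faltings \cite{Fa93}, there is a bundle $G_0\neq0$ such that $F_0\otimes G_0$ has no cohomology. The same then holds for $G_0\otimes M$, with $M$ in a dense open subset of $\Pic^0(C)$. Let $G$ be a direct sum of $2w(1)$ such bundles $G_0\otimes M_i$, and put $m=2\operatorname{rk}G_0$. Then $G$ has the same rank as the virtual bundle $m\,w(T)$. It has the same degree, since both have Euler characteristic $0$ after tensoring with $F_0$. The product of the $M_i$ can be prescribed arbitrarily, so we can also make the determinants agree. Then $[G]=m\,w(T)$ in the Grothendieck group of $C$.

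This equality follows from finitely many short exact sequences of vector bundles. Choose metrics on all their terms. Tensoring the sequences with the universal bundle gives an isomorphism
$$\lambda(F,w)^{-m}\cong\det R\Gamma(F\otimes G)^{-1}$$
of line bundles on the Quot scheme. By the anomaly formula, the logarithm of its Quillen norm is $\int_C\ch(F,k)\wedge\eta$ for a fixed form $\eta$. As $\ch(F,k)=r+\alpha$, this is a constant.

The right hand side has a canonical section $\theta$, which does not vanish near $F_0$. It remains to bound its Quillen norm from above. By \cite{Qu}, the square of that norm is the regularized determinant of $\overline\partial^*\overline\partial$ on $F\otimes G$, and this is a continuous, gauge invariant function of the unitary connection on $F$. The unitary connections with the given central curvature form a compact set modulo gauge transformations, since they are determined by their holonomy along finitely many loops. \eop
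\end{no}

\begin{no}\label{green}
{\bf Lemma.} {\it Let $C$ be a smooth curve in a complex projective manifold $(X,\omega)$ of dimension $d\ge2$. Let $\gamma$ be a $(d-2,d-2)$-current such that $dd^c\gamma$ is a multiple of $\delta_C$ plus a smooth form. Let $\Phi$ be a closed $(2,2)$-form on a compact K\"ahler manifold $(Z,\eta)$. Consider holomorphic maps $f:X\to Z$ such that $f^*\eta$ lies in a fixed cohomology class and $df$ satisfies a fixed bound on a fixed neighbourhood $\Omega$ of $C$. Then the integrals $\int_Xf^*\Phi\wedge\gamma$ are bounded.}
\pf
Adding $\partial$- and $\overline\partial$-exact currents to $\gamma$ does not change the integrals. So by \cite[Theorems 1.2.2 and 1.3.5]{GS90} we may assume that $\gamma$ is an integrable form which is smooth outside $C$. The integral over $\Omega$ is then bounded.

Outside $\Omega$ the form $\gamma$ is bounded. Since $\Phi$ has type $(2,2)$, we have $|f^*\Phi|\le c\,|\bigwedge^2df|^2$ at every point. On the other hand, diagonalizing $f^*\eta$ with respect to $\omega$ shows that $(f^*\eta)^2\wedge\omega^{d-2}$ is a fixed positive multiple of $|\bigwedge^2df|^2\,\omega^d$. Hence
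$$\Big|\int_{X\setminus\Omega}f^*\Phi\wedge\gamma\Big|\le c'\int_X(f^*\eta)^2\wedge\omega^{d-2}.$$
The right hand side depends only on the class of $f^*\eta$. \eop
\end{no}

\end{document}
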